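\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{open}{Open Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The plane graphs with generic non-crossing reciprocal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self-stress on a non-crossing framework is \emph{good} if it is nowhere zero
and its reciprocal is non-crossing too. Orden, Rote, Santos, Servatius,
Servatius and Whiteley proved that every planar Laman circuit has a generic
realization with a good self-stress, and asked which other graphs do. We show
that a $2$-connected plane graph has such a realization if and only if it
satisfies Sugihara's counting condition and some inner vertex belongs to all of
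its \emph{traps}, which are vertex sets generalizing the interiors of separating
triangles. The criterion can be tested in polynomial time, and the realization
can always be chosen to be a pseudo-triangulation. Under Sugihara's condition,
allowing non-generic positions produces no further graphs.

We also characterize the liftings of good self-stresses by one local condition,
determine exactly which pseudo-triangulations carry a good self-stress, and
prove the conjecture that this property is inherited by refinements.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History of the Problem}
By the theory of Maxwell and Cremona, a self-stress on a plane framework
determines both a polyhedral lifting and a drawing of the dual graph, the
reciprocal~\cite{cw}. The reciprocal of a non-crossing framework usually has
crossings. Orden, Rote, Santos, Servatius, Servatius and Whiteley~\cite{orsssw}
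characterized the stresses for which it has none, by sign conditions together
with a geometric condition at the non-pointed vertices.

That characterization tests a stress which is already given. On the question of
existence, they showed that a generic pseudo-triangulation of a Laman circuit
has a non-crossing reciprocal; every planar Laman circuit can be drawn in this
way~\cite{haas}. The stress is then unique up to scale. In a denser graph both
the drawing and the stress have to be chosen, and sometimes no choice works. The
last and most general problem in~\cite{orsssw} asks for a characterization of,
or an algorithm recognizing, the graphs that admit a generic realization with a
non-crossing reciprocal.

Related work shows that all generically rigid plane graphs can be drawn as
pseudo-triangulations~\cite{osss}, connects pointed drawings with saddle
surfaces~\cite{panina}, and develops the local theory of polyhedral surfaces
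whose Gauss images have no self-intersections~\cite{gjp}; see also the
survey~\cite{rss}. To our knowledge, the existence problem has remained open.

\subsection{Our Contribution}
Our main result, Theorem~\ref{thm:main}, replaces Laman circuits by the exact
class of graphs. A plane graph has a generic realization with a non-crossing
reciprocal, in which a given inner vertex $v_0$ becomes the outer face, if and
only if it satisfies Sugihara's condition~\eqref{eq:sugihara} and $v_0$ lies in
every trap (Definition~\ref{def:trap}). Testing this reduces to matroid
intersection. This gives the characterization requested in Open Problem~9
of~\cite{orsssw}, and a polynomial algorithm whenever the embedding is given, so
in particular for all $3$-connected planar graphs. (We follow the numbering of
the arXiv version of~\cite{orsssw}.) For a triangulation, the criterion says
that the separating triangles are nested.

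Section~\ref{sec:surfaces} contains the geometric tool: the reciprocal of a
nowhere-zero stress is non-crossing exactly when the lifting has no supporting
plane at any non-pointed vertex but one. This single condition replaces the sign
conditions and the geometric condition of~\cite[Theorem~5]{orsssw}, and answers
Open Problem~6 there. In Section~\ref{sec:pt} we characterize the good
pseudo-triangulations, generic or not, and settle Open Problems~1 and~3. The
main theorem is proved in Section~\ref{sec:graphs}. Section~\ref{sec:open}
describes what remains unresolved.

\subsection{Preliminaries---Liftings and reciprocals}
Throughout, $G=(V,E)$ is a simple $2$-connected plane graph with outer
face~$f_0$. In counting arguments a face is identified with its set of vertices.
Vertices outside $f_0$ are \emph{inner}. For $Z\subseteq V$, we write
$\partial Z$ for the set of neighbors of $Z$ outside $Z$, put
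$N[Z]=Z\cup\partial Z$, and let $F(Z)$ be the set of faces meeting~$Z$.

A \emph{realization} of $G$ is a non-crossing framework $v\mapsto p_v$ with the
given face cycles and outer face. It is \emph{generic} if its coordinates are
algebraically independent. A vertex is \emph{pointed} if one of its angles is
\emph{reflex}, that is, larger than~$\pi$.

A \emph{lifting} is a continuous function $h\colon\R^2\to\R$ that is affine on
each face and zero on the outer face. We abbreviate $h(p_v)$ to $h(v)$. Liftings
correspond linearly and bijectively to self-stresses, and the stress on an edge
vanishes exactly when $h$ has the same gradient on both sides~\cite{cw}. We
identify the two spaces. The Maxwell reciprocal places each face $f$ at the
gradient $f^*$ of $h$ on~$f$. An edge $e$ becomes a segment $e^*$ perpendicular
to $e$, and the faces around a vertex $v$, in counter-clockwise order, give a
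closed polygon~$P_v$.

A lifting is \emph{good} if its stress is nowhere zero and its reciprocal is
non-crossing, with the polygons $P_v$ as face cycles. The vertex whose polygon
bounds the outer face is the \emph{peak}. It is always a non-pointed inner
vertex~\cite[Theorems~3 and~4]{orsssw}. A realization is good if it has a good
lifting. Reciprocity is symmetric, so the reciprocal of a good lifting is a good
realization of the dual graph.

A \emph{supporting plane at $v$} is a plane through $(p_v,h(v))$ such that a
neighborhood of this point in the graph of $h$ lies in one of its closed
half-spaces. Such a plane is never vertical. We will use the following form of
the maximum principle for liftings; compare~\cite{aakb,rss}.

\begin{lemma}\label{lem:max}
Let $u$ be a lifting with positive maximum, attained on the set~$M$. Every
extreme point of the convex hull of $M$ is a non-pointed vertex.
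\end{lemma}

\begin{proof}
If $M$ contains an interior point of an edge or face, it contains all of that
edge or face. If it contains a vertex with a reflex angle in a face $f$, it
contains all of~$f$. Points of these kinds are therefore not extreme.
\end{proof}

\subsection{Preliminaries---Pseudo-triangulations}
A \emph{pseudo-triangle} is a simple polygon with three angles smaller than
$\pi$, at its \emph{corners}, and all other angles reflex. A
\emph{pseudo-triangulation} is a realization with strictly convex boundary whose
inner faces are pseudo-triangles. By Euler's formula, it has $2|V|-3+k$ edges if
it has $k$ non-pointed vertices.

A \emph{combinatorial pseudo-triangulation} labels the angles of $G$ as big or
small. All outer angles are big, each inner face has three small angles, and no
vertex has two big ones. It can be realized with precisely the big angles reflex
if and only if every set of $n\ge2$ vertices, $k$ of them without a big angle,
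spans at most $2n-3+k$ edges~\cite[Corollary~2]{osss}.

\subsection{Preliminaries---Sugihara's condition}
Keeping a lifted face $f$ planar takes $c(f)=|f|-3$ equations. For a set $\Phi$
of faces, let $V(\Phi)$ be their union and let $c(\Phi)=\sum_{f\in\Phi}c(f)$. We
say that $G$ satisfies \emph{Sugihara's condition}~\cite{sugihara} if
\begin{equation}\label{eq:sugihara}
 \delta(\Phi):=|V(\Phi)|-c(\Phi)\ge4\qquad\text{whenever }|\Phi|\ge2 .
\end{equation}
Here the outer face counts like any other. Whiteley~\cite{whiteley} proved that
generic points $p_v$ can be lifted so that the faces lie in pairwise distinct
non-vertical planes if and only if~\eqref{eq:sugihara} holds. The condition
implies that two faces share at most two vertices.

\section{Surfaces with non-crossing reciprocals}\label{sec:surfaces}

In this section $h$ is a lifting with nowhere-zero stress on an arbitrary
realization of~$G$. Angles equal to $\pi$ are allowed. We count indices of
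critical points, following Banchoff~\cite{banchoff}. A similar count is used
in~\cite{ggt} to prove Tutte's embedding theorem.

\subsection{The reciprocal of a single vertex}
Let $d_\theta=(\cos\theta,\sin\theta)$. For $q\in\R^2$, let $g_{v,q}(\theta)$ be
the derivative of $x\mapsto h(x)-q\cdot x$ at $p_v$ in direction~$d_\theta$.
Within the angle of a face $f$ it equals $(f^*-q)\cdot d_\theta$. Let $n_v(q)$
be the number of sign changes of $g_{v,q}$ around the circle. The next lemma is
the known relation between the index and the Gauss image;
see~\cite[Section~2.2]{gjp}.

\begin{lemma}\label{lem:index}
If $q\notin P_v$, the winding number of $P_v$ around $q$ is
$w_v(q)=1-n_v(q)/2$.
\end{lemma}

\begin{proof}
In the frame $(d_\theta,d_{\theta+\pi/2})$, the vector $f^*-q$ has coordinates
$(g,g')$, where $g=g_{v,q}$. Traversing a reciprocal edge changes only the
second coordinate. The frame turns once counter-clockwise. The curve $(g,g')$
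avoids the origin and crosses the axis $g=0$ exactly $n_v(q)$ times, always
clockwise.
\end{proof}

Each segment $e^*$ is traversed in opposite directions by the polygons of the
two ends of~$e$. Hence, for $q$ off the reciprocal,
\begin{equation}\label{eq:sum}
 \sum_v w_v(q)=0\qquad\text{and}\qquad\sum_v n_v(q)=2|V|.
\end{equation}
On a reflex angle, $g_{v,q}$ either takes both signs or vanishes identically.
Thus $w_v\le0$ at every pointed vertex.

\subsection{A necessary and sufficient condition}
The necessity part of the following theorem, for planes that support strictly,
is~\cite[Theorem~10(ii)]{orsssw}.

\begin{theorem}\label{thm:surface}
A lifting with nowhere-zero stress is good, with peak $v_0$, if and only if it
has no supporting plane at any non-pointed vertex other than~$v_0$.
\end{theorem}

\begin{proof}
Given $q$, call a face $f$ \emph{critical} if $f^*=q$, and an edge $e$ critical
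if $q$ is in the relative interior of~$e^*$. The reciprocal has no crossings or
coincidences exactly when every $q$ has at most one critical edge or face.
Adjacent faces have different gradients, so the components of the zero set of
$g_{v,q}$ are of three kinds:
\begin{itemize}
\item simple zeros, where the one-sided derivatives have the same non-zero sign;
\item directions of critical edges, where they have opposite signs;
\item closed angles of critical faces.
\end{itemize}

\emph{Sufficiency.}
Fix~$q$. Let $m$ be a vector perpendicular to no edge of $G$, and let $\eps>0$
be small. Then $q+\eps m$ is off the reciprocal. For a component $K$ of the zero
set of $g_{v,q}$, let $t_K(m)$ be the number of sign changes of
$g_{v,q+\eps m}$ near~$K$. Its parity does not depend on~$m$. Let $t_K$ be its
minimum over~$m$. We claim that, summing over the components belonging to one
critical edge or face,
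\begin{equation}\label{eq:excess}
 \sum_K t_K(m)\ge2+\sum_K t_K\qquad\text{for every }m.
\end{equation}

For a critical edge, the values at its two ends are $0$ and $2$, and they are
exchanged when $m$ is replaced by~$-m$. This gives~\eqref{eq:excess}.

For a critical face $f$, the function $g_{v,q+\eps m}$ equals
$-\eps m\cdot d_\theta$ inside the angles of~$f$. Modulo $\pi$, these angles fit
end to end into a closed monotone rotation. So the total number of sign changes
inside them is the angle sum of $f$ divided by~$\pi$. Just across an edge $vw$
of $f$, the functions $g_{v,q}$ and $g_{w,q}$ have the same sign, whereas
$m\cdot(p_w-p_v)$ and $m\cdot(p_v-p_w)$ have opposite signs. Thus each edge of
$f$ contributes one further sign change, at exactly one of its ends. The left
side of~\eqref{eq:excess} is therefore independent of~$m$. Now take an angle $K$
of $f$ different from~$\pi$. Its two edge directions are linearly independent,
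so we can choose $m$ such that both edges contribute at~$K$. Then
$t_K(m)=t_K(-m)+2$, which proves~\eqref{eq:excess}.

Let $B_v$ be the sum of the minima $t_K$ at~$v$. It is even. If $v\ne v_0$, then
$g_{v,q}$ takes both signs or vanishes on a reflex angle. In either case
$B_v>0$, so $B_v\ge2$. If $q$ has $j$ critical edges and faces,
then~\eqref{eq:sum} and~\eqref{eq:excess} give
\[
 2|V|=\sum_v n_v(q+\eps m)\ge 2j+\sum_v B_v\ge2j+2(|V|-1).
\]
Hence $j\le1$. So the reciprocal has no crossings, and every $P_v$ is a simple
polygon. For $v\ne v_0$ we have $w_v\le0$, and so $w_v=-1$ inside~$P_v$.
By~\eqref{eq:sum}, these polygons tile the inside of~$P_{v_0}$. They are
therefore the bounded faces of the reciprocal.

\emph{Necessity.}
Let $h$ be good with peak~$v_0$. The bounded faces $P_v$, $v\ne v_0$, all have
the same orientation, since adjacent ones traverse their common edge in opposite
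directions and $G-v_0$ is connected. At least one of them belongs to a vertex of
the convex hull, which is pointed. Thus $w_v\le0$ for all $v\ne v_0$.

Suppose a non-pointed vertex $v\ne v_0$ has a supporting plane with gradient
$q$, say with $g_{v,q}\ge0$. At most one edge or face is critical, so the zero
set of $g_{v,q}$ is empty, a point, or an arc of length at most~$\pi$. Unless
the length is $\pi$, a small change of $q$ makes $g_{v,q}$ positive and gives
$w_v=1$, a contradiction. If the length is $\pi$, tilt the plane slightly about
the two collinear edges bounding the arc, so that $g_{v,q}$ becomes positive
except in their directions. Then both edges are critical, again a contradiction.
\end{proof}

\section{Good pseudo-triangulations}\label{sec:pt}

\subsection{Balanced liftings}
Let $T$ be a pseudo-triangulation whose set of non-pointed vertices is
$X\cup\{v_0\}$, with $v_0\notin X$. For a subgraph $H$, let $S(H)$ be the space
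of self-stresses supported on~$H$.

For $x\in X$, consider the linear functionals on $S(T)$ of the form
\begin{equation}\label{eq:phi}
 \varphi_x(u)=\sum_{w\sim x}\lambda_w\bigl(u(w)-u(x)\bigr),
 \qquad\text{where}\quad\sum_{w\sim x}\lambda_w(p_w-p_x)=0 .
\end{equation}
They form a vector space~$W_x$. They all vanish on $u$ exactly when $u$ is
affine near~$p_x$. Hence $W_x$ is also spanned by the stress coordinates
$\omega_e$ of the edges $e$ at~$x$.

Call $\varphi_x$ a \emph{balance} if all $\lambda_w\ge0$ and $p_x$ is interior
to the convex hull of the $p_w$ with $\lambda_w>0$. Since all angles at $x$ are
smaller than $\pi$, the balances with all $\lambda_w>0$ form a non-empty open
subset of~$W_x$.

\begin{lemma}\label{lem:balance}
The space $S(T)$ has dimension $|X|+1$. For any choice of balances $\varphi_x$,
$x\in X$, their common kernel is spanned by a single lifting~$h$. Every subgraph
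$H$ with $\dim S(H)>|X\cap V(H)|$ contains all edges stressed by~$h$.
\end{lemma}

\begin{proof}
A lifting is given by heights at the inner vertices, subject to one equation for
each pointed inner vertex. So $\dim S(T)\ge|X|+1$. Suppose $u(v_0)=0$ and
$\varphi_x(u)=0$ for all $x\in X$. If $u$ has a positive maximum, then
Lemma~\ref{lem:max} gives an extreme point $x\in X$ of the set of maxima. But
$\varphi_x(u)=0$ forces all neighbors with $\lambda_w>0$ to be maxima, so $x$ is
not extreme. The same applies to $-u$, and hence $u=0$. This proves the first
two statements.

If $\dim S(H)>|X\cap V(H)|$, some non-zero element of $S(H)$ is annihilated by
all $\varphi_x$ with $x\in V(H)$. It is annihilated by the other $\varphi_x$
automatically, so it is a multiple of~$h$.
\end{proof}

Every good lifting $h$ with peak $v_0$ arises in this way. Indeed, by
Theorem~\ref{thm:surface} each lifted $x\in X$ is interior to the convex hull of
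its lifted neighbors, so some balance at $x$ vanishes on~$h$.

\begin{theorem}\label{thm:pt}
The pseudo-triangulation $T$ has a good lifting with peak $v_0$ if and only if
\begin{equation}\label{eq:pt}
 \dim S(H)\le|X\cap V(H)|
\end{equation}
for every subgraph $H$ that omits at least one edge of~$T$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{lem:balance} and the remark after it.

For sufficiency, fix an edge~$e$. For $Z\subseteq X$, the span of $\omega_e$ and
the spaces $W_x$, $x\in Z$, has dimension
\[
 |X|+1-\dim S(T-Z-e)\ge|Z|+1
\]
by~\eqref{eq:pt}. Hence any $j$ of the spaces $\R\omega_e$ and $W_x$, $x\in X$,
span a space of dimension at least~$j$. By Rado's transversal
theorem~\cite{schrijver}, there are $\varphi_x\in W_x$ that are linearly
independent together with~$\omega_e$. This then holds outside a proper algebraic
subset of $\prod_x W_x$. So we may choose balances with all weights positive for
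which it holds for every edge~$e$.

The lifting $h$ spanning their kernel has nowhere-zero stress. By positivity of
the weights, a supporting plane at $x\in X$ would contain all lifted neighbors
of $x$, and the stress would vanish on the edges at~$x$. So there is no such
plane, and Theorem~\ref{thm:surface} applies.
\end{proof}

For $X=\emptyset$, condition~\eqref{eq:pt} says that $T$ is a geometric circuit,
which is the case treated in~\cite[Theorem~6]{orsssw}.

\subsection{Generic realizations and refinements}
The next two statements answer Open Problems~1 and~3 of~\cite{orsssw}. We write
$\operatorname{rk}$ for the rank in the generic rigidity matroid of the plane,
which is determined by Laman's count.

\begin{corollary}
Let $X\cup\{v_0\}$, with $v_0\notin X$, be the set of vertices without a big
angle in a combinatorial pseudo-triangulation. It has a good realization with
peak $v_0$ if and only if
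\[
 |E(H)|-\operatorname{rk}(H)\le|X\cap V(H)|
\]
for every subgraph $H$ that omits an edge. In that case all its generic
realizations are good.
\end{corollary}

\begin{proof}
We always have $\dim S(H)\ge|E(H)|-\operatorname{rk}(H)$, with equality in
generic position. By Theorem~\ref{thm:pt}, it only remains to see that the
inequalities guarantee a realization. Since
$\operatorname{rk}(H)\le2|V(H)|-3$, they imply the condition
of~\cite{osss} quoted in the introduction.
\end{proof}

\begin{corollary}
If a pseudo-triangulation $T'$ is obtained from a good pseudo-triangulation $T$
by adding edges, then $T'$ is good, with the same peak.
\end{corollary}

\begin{proof}
Let $h$ be a good lifting of $T$ with peak $v_0$, and let $X'\supseteq X$ be the
set of non-pointed vertices of $T'$ other than~$v_0$. At each $x\in X$ some
balance vanishes on~$h$. A vertex $x\in X'\setminus X$ has a reflex angle in a
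face $f$ of~$T$. Its edges in $T'$ within this closed angle positively span the
plane, and $h$ is affine on~$f$. So at $x$, too, some balance vanishes on~$h$.

By Lemma~\ref{lem:balance}, a subgraph $H$ violating~\eqref{eq:pt} for $T'$
contains~$T$. It follows that $\dim S(H)\ge|X'|+1$, so $S(H)=S(T')$. On the
other hand, $\dim S(T')-\dim S(T)=|X'|-|X|$ is the number of added edges. Thus
stresses of $T'$ take arbitrary values on the added edges, and $H$ cannot omit
any of them.
\end{proof}

\section{Plane graphs with good realizations}\label{sec:graphs}

\subsection{Traps}
The inside of a separating triangle must contain the peak, since otherwise the
surface would be flat over it. We now describe the general form of this
obstruction.

\begin{definition}\label{def:trap}
A \emph{trap} is a non-empty set $Y$ of inner vertices that can be partitioned
into non-empty \emph{parts} $Z_1,\dots,Z_k$, with no edges between different
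parts, such that:
\begin{enumerate}
\item[(T1)] every face meeting $Y$ has at most two vertices outside $Y$;
\item[(T2)] each $\partial Z_i$ has at most three vertices or is contained in a
face;
\item[(T3)] $\ell<k+k_2$, where $\ell$ is the number of faces meeting two parts
and $k_2$ is the number of parts with $|\partial Z_i|=2$.
\end{enumerate}
\end{definition}

Call a face meeting two parts a \emph{link}. By (T1), its boundary consists of a
path in each of the two parts, separated by exactly two vertices outside~$Y$.

For an example with a link, take a $4$-cycle $a_1a_2a_3a_4$ with exactly two
vertices $y,y'$ inside, where $y$ is joined to $a_1,a_2,a_3$ and $y'$ to
$a_1,a_4,a_3$. Then $\{y,y'\}$ is a trap with two parts and the single link
$a_1ya_3y'$.

\begin{lemma}\label{lem:necessary}
In every good realization of $G$, generic or not, the peak belongs to every
trap.
\end{lemma}

\begin{proof}
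Let $h$ be a good lifting and $Y$ a trap. For each part, consider the affine
functions $A_i$ on $\R^3$ that vanish at the lifted vertices of~$\partial Z_i$.
By (T2), the tuples $(A_1,\dots,A_k)$ form a vector space of dimension at least
$k+k_2$. On the plane of a lifted link between $Z_i$ and $Z_j$, both $A_i$ and
$A_j$ vanish at the two vertices outside~$Y$. Requiring $A_i=A_j$ on this plane
is therefore one linear condition. By (T3), some non-zero tuple satisfies all
these conditions.

Put $u(x)=A_i(x,h(x))$ on the faces meeting $Z_i$, and $u=0$ on all other faces.
By (T1), every vertex outside $Y$ on a face meeting $Z_i$ lies in
$\partial Z_i$. So the definitions agree at all vertices, and $u$ is a lifting
that vanishes at the vertices outside~$Y$. It is not zero, because a non-zero
$A_i$ cannot vanish on two adjacent lifted faces.

After a change of sign, Lemma~\ref{lem:max} gives a non-pointed vertex $v$ at
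which $u$ has a positive maximum. Then $v\in Z_i$ for some $i$, and the plane
$A_i=u(v)$ supports the graph of $h$ at~$v$. By Theorem~\ref{thm:surface}, $v$
is the peak.
\end{proof}

\subsection{Choosing the non-pointed vertices}
In this subsection and the next, $G$ satisfies Sugihara's condition and $v_0$ is
an inner vertex. The matroid theory used here can be found
in~\cite{edmonds,schrijver}.

Call a set of vertices \emph{assignable} if its elements can be assigned to
incident faces so that each face $f$ receives at most $c(f)$ of them. These are
the independent sets of a transversal matroid. Since $\delta(\Phi)\ge0$ for all
$\Phi$, Hall's theorem shows that in a basis each face receives exactly $c(f)$
vertices. Let $\nu$ be the nullity function of this matroid. Let $\mathcal M$ be
its dual matroid, with rank function~$\rho$. By K\H{o}nig's theorem,
\begin{align}
 \nu(Y)&=\max_{Y'\subseteq Y}\bigl(|Y'|-c(F(Y'))\bigr)
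        =\rho(V)-\rho(V\setminus Y),\label{eq:nu}\\
 \rho(A)&=\min_\Phi\bigl(|A\cup V(\Phi)|-c(\Phi)\bigr).\label{eq:rho}
\end{align}
One may think of $\rho(A)$ as the number of independent heights on~$A$.

By~\eqref{eq:sugihara} and~\eqref{eq:rho}, sets of at most three vertices are
independent in $\mathcal M$, and a larger set has rank $3$ exactly when it is
contained in a face. In particular, any three vertices of a face span that face,
and the union of two faces has rank at least~$4$. Hence $N[Z]$ spans all faces
in $F(Z)$, and
\[
 b(Z)=\rho(N[Z])-4
\]
is non-negative for $Z\ne\emptyset$. The function $b$ is also non-decreasing and
submodular.

We define two matroids on $W=V\setminus(f_0\cup\{v_0\})$. The first,
$\mathcal M_1$, is the contraction of $\mathcal M$ by $f_0\cup\{v_0\}$, a set of
rank~$4$. In the second, $\mathcal M_2$, a set $X$ is independent if
\begin{equation}\label{eq:expand}
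 |Z|\le b(Z)\qquad\text{for all non-empty }Z\subseteq X .
\end{equation}
By a theorem of Edmonds~\cite{edmonds}, this is a matroid, with rank function
\begin{equation}\label{eq:r2}
 r_2(Y)=\min\Bigl(|U|+\sum_i b(Z_i)\Bigr).
\end{equation}
The minimum is over partitions of $Y$ into a possibly empty set $U$ and
non-empty sets $Z_1,\dots,Z_k$.

\begin{lemma}\label{lem:choice}
Either some basis of $\mathcal M_1$ is independent in $\mathcal M_2$, or there
is a trap that does not contain~$v_0$.
\end{lemma}

\begin{proof}
Suppose there is no such basis. The rank of $\mathcal M_1$ is $\rho(V)-4$, and
by~\eqref{eq:nu} the rank of $W\setminus Y$ in $\mathcal M_1$ is
$\rho(V)-4-\nu(Y)$. So the matroid intersection theorem gives a set
$Y\subseteq W$ with
\[
 \nu(Y)>r_2(Y).
\]
Choose $Y$ minimal with this property, and choose a partition
attaining~\eqref{eq:r2} with $k$ as small as possible. Then $U=\emptyset$:
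deleting an element of $U$ would lower $r_2$ by one and $\nu$ by at most one,
contrary to minimality. We show that $Y$ is a trap with parts $Z_1,\dots,Z_k$.

\emph{Condition \textup{(T1)}.}
For $Y'\subsetneq Y$ we have $\nu(Y')\le r_2(Y')\le r_2(Y)<\nu(Y)$.
By~\eqref{eq:nu}, it follows that
\begin{equation}\label{eq:tight}
 \nu(Y)=|Y|-c(F(Y)),
\end{equation}
and that $V\setminus Y$ is closed in~$\mathcal M$. Three vertices of a face span
it, so (T1) holds.

\emph{The parts are not adjacent.}
Let $C_i$ be the closure of $N[Z_i]$ in $\mathcal M$, and let
$\Phi_i\supseteq F(Z_i)$ be the set of faces contained in~$C_i$. If $\Phi_i$ and
$\Phi_j$ shared two faces, for some $i\ne j$, then $\rho(C_i\cap C_j)\ge4$.
Submodularity would give $b(Z_i\cup Z_j)\le b(Z_i)+b(Z_j)$, contrary to the
choice of~$k$. Thus
\begin{equation}\label{eq:oneface}
 |\Phi_i\cap\Phi_j|\le1 .
\end{equation}
Every edge lies on two faces, so no edge joins different parts. In particular,
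$\partial Z_i\subseteq V\setminus Y$.

\emph{Condition \textup{(T2)}.}
By minimality,
$\nu(Y\setminus Z_i)\le r_2(Y\setminus Z_i)\le r_2(Y)-b(Z_i)$.
Using~\eqref{eq:nu} and submodularity,
\begin{align*}
 \rho(N[Z_i])-4&<\nu(Y)-\nu(Y\setminus Z_i)\\
 &=\rho\bigl((V\setminus Y)\cup Z_i\bigr)-\rho(V\setminus Y)
 \le\rho(N[Z_i])-\rho(\partial Z_i).
\end{align*}
So $\rho(\partial Z_i)\le3$, which is (T2). Since $G$ is $2$-connected,
$|\partial Z_i|\ge2$, and therefore
\begin{equation}\label{eq:weights}
 \sum_i\bigl(4-\rho(\partial Z_i)\bigr)=k+k_2 .
\end{equation}

\emph{Condition \textup{(T3)}.}
If $\Phi$ attains the minimum in~\eqref{eq:rho} for $A=C_i$, then
$\rho(C_i\cup V(\Phi))\le\rho(C_i)$. As $C_i$ is closed, $\Phi\subseteq\Phi_i$.
Since $c\ge0$, we obtain
\[
 \rho(C_i)=|C_i|-c(\Phi_i).
\]
Let $\Theta_i$ consist of the faces of $\Phi_i$ that miss~$Y$.
From~\eqref{eq:rho},
\[
 |C_i\setminus Y|-c(\Theta_i)\ge\rho(C_i\setminus Y)\ge\rho(\partial Z_i).
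\]
By~\eqref{eq:oneface}, a vertex of $Y\setminus Z_i$ lies on at most one face
of~$\Phi_i$. Hence
\[
 |C_i\cap Y|-c(\Phi_i\setminus\Theta_i)\ge
 |Z_i|+\sum_{f\in\Phi_i\setminus\Theta_i}
 \bigl(|f\cap(Y\setminus Z_i)|-c(f)\bigr).
\]
By (T1), the terms with $f\notin F(Z_i)$ are positive. Dropping them and adding
the last two inequalities gives
\[
 \rho(C_i)\ge\rho(\partial Z_i)+|Z_i|+
 \sum_{f\in F(Z_i)}\bigl(|f\cap(Y\setminus Z_i)|-c(f)\bigr).
\]
Now sum over~$i$. A face meeting just one part contributes $-c(f)$, and a link
contributes $(|f|-2)-2c(f)=1-c(f)$. By~\eqref{eq:tight},
\[
 \sum_i\rho(C_i)\ge\sum_i\rho(\partial Z_i)+\nu(Y)+\ell .
\]
But $\nu(Y)>r_2(Y)=\sum_i(\rho(C_i)-4)$. Together with~\eqref{eq:weights}, this
gives $\ell<k+k_2$.
\end{proof}

\subsection{Constructing the surface}
We use a three-dimensional version of the directed Tutte embedding of Haas et
al.~\cite{haas}. Non-degeneracy comes from the correspondence between disjoint
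paths and duals of transversal matroids~\cite{ip}; we prove the part we need.

To exclude crossings we use Floater's form~\cite{floater} of Tutte's
theorem~\cite{tutte}. It says that a piecewise linear map from a simplicial disc
to the plane is injective if it takes the boundary cycle to a strictly convex
polygon, and each interior vertex to a convex combination, with positive
coefficients, of the images of its neighbors.

\begin{lemma}\label{lem:construct}
If a basis $X$ of $\mathcal M_1$ satisfies~\eqref{eq:expand}, then $G$ can be
realized as a good pseudo-triangulation with peak~$v_0$.
\end{lemma}

\begin{proof}
Choose three outer vertices. These and $v_0$ are the four \emph{terminals}.
Together with $X$ they form a basis of~$\mathcal M$. So the remaining vertices
can be assigned to incident faces, with each face $f$ receiving exactly $c(f)$.
Call the three vertices of $f$ not assigned to $f$ its \emph{corners}. The
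corners of $f_0$ are the three outer terminals. Form a digraph with arcs from
each assigned vertex to the corners of its face, and from each $x\in X$ to all
its neighbors in~$G$.

\emph{Disjoint paths.}
We claim that from every $A\subseteq V$ there are $\min(4,\rho(A))$ disjoint
directed paths to the terminals. Otherwise, by Menger's theorem, a set $C$ with
$|C|\le3$ and $|C|<\rho(A)$ meets all paths from $A$ to the terminals. Let $R$
be the set of vertices reachable from $A$ by paths avoiding $C$, and put
$Z=R\cap X$. Then $R$ contains no terminal, and $R\cup C$ contains $A$ and all
out-neighbors of~$R$.

Let $\Phi$ be the set of faces whose three corners lie in $R\cup C$. Every
vertex of $R\cup C\cup V(\Phi)$ outside $C\cup Z$ is assigned to a face
of~$\Phi$. So~\eqref{eq:rho} gives $\rho(R\cup C)\le|C|+|Z|$. If $Z$ is empty,
this contradicts $|C|<\rho(A)$. Otherwise $N[Z]\subseteq R\cup C$ gives
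$b(Z)\le|Z|-1$, contradicting~\eqref{eq:expand}. This proves the claim. In
particular, every vertex can reach a terminal.

\emph{Positions in space.}
Give the arcs real weights, with sum $1$ over the arcs leaving each
non-terminal. Place the terminals at affinely independent points of $\R^3$, and
require the position $\hat p_v$ of every other vertex to be the weighted sum of
the positions of its out-neighbors.

Fix $A$, and extend the disjoint paths from $A$ to a spanning forest directed
towards the terminals. With weight $1$ on this forest and $0$ elsewhere, the
linear system is non-singular, and the paths start at affinely independent
points. Both properties are expressed by the non-vanishing of rational functions
of the weights. Hence, outside a proper algebraic set of weights, the system has
a unique solution, and every set $A$ contains $\min(4,\rho(A))$ vertices in
affinely independent positions.

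Choose such weights within the following non-empty open set. The weights at
vertices of $X$ are positive. For each face, the weights at its assigned
vertices, read as barycentric coordinates with respect to its corners, describe
a \emph{model polygon} with the correct boundary cycle. The model is a
pseudo-triangle with those corners for an inner face, and a strictly convex
polygon for~$f_0$. Each face is now a non-degenerate affine image of its model
in $\R^3$, and distinct faces lie in distinct planes.

\emph{Projection.}
The edge vectors at $v_0$ span $\R^3$, so their positive combinations form an
open set. Choose one that is parallel to no face. Take affine coordinates in
which this vector is vertical and $f_0$ lies in the plane $z=0$, and let $p_v$
be the vertical projection of~$\hat p_v$.

Triangulate each inner model polygon by diagonals, and then perform a stellar
subdivision at the midpoint of each diagonal. The models glue to a simplicial
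disc, which is mapped piecewise linearly to the plane. The image of every
interior vertex is interior to the convex hull of the images of its neighbors.
For the new midpoints and the assigned vertices, this already holds within one
model polygon. For $X$ it follows from the positive weights, and for $v_0$ from
the choice of the vertical direction. Each interior vertex is therefore a
positive convex combination of all its neighbors, and Floater's theorem shows
that the map is injective.

Thus $p$ realizes $G$ as a pseudo-triangulation whose non-pointed vertices are
those of $X\cup\{v_0\}$. The third coordinate defines a lifting, and its stress
is nowhere zero because the face planes are distinct. Each $\hat p_x$, $x\in X$,
is a positive convex combination of neighbors that affinely span $\R^3$, so
there is no supporting plane at~$x$. By Theorem~\ref{thm:surface}, the lifting
is good with peak~$v_0$.
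\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm:main}
Let $G$ be a simple $2$-connected plane graph and $v_0$ an inner vertex. The
following are equivalent:
\begin{enumerate}
\item $G$ has a generic realization that is good with peak $v_0$.
\item $G$ has a generic realization as a pseudo-triangulation that is good with
peak~$v_0$.
\item $G$ satisfies Sugihara's condition and has a realization, not necessarily
generic, that is good with peak $v_0$.
\item $G$ satisfies Sugihara's condition and $v_0$ belongs to every trap.
\end{enumerate}
These properties can be decided in polynomial time.
\end{theorem}

\begin{proof}
Clearly (2) implies (1). In a good lifting the faces have pairwise distinct
gradients, so (1) implies (3) by Whiteley's theorem. Lemma~\ref{lem:necessary}
shows that (3) implies (4).

Assume (4). Lemmas~\ref{lem:choice} and~\ref{lem:construct} give a good
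pseudo-triangulation with peak~$v_0$. A nearby generic framework is a
pseudo-triangulation with the same non-pointed vertices, and none of its spaces
$S(H)$ has larger dimension. It is good by Theorem~\ref{thm:pt}. This
proves~(2).

The function $\delta$ is submodular. So~\eqref{eq:sugihara} can be tested in
polynomial time by minimizing $\delta$ over the sets containing each given pair
of faces~\cite{schrijver}. If it holds,
Lemmas~\ref{lem:necessary}--\ref{lem:construct} show that (4) is equivalent to
the existence of a basis of $\mathcal M_1$ that is independent
in~$\mathcal M_2$. Bipartite matching computes~$\rho$. Independence of $X$ in
$\mathcal M_2$ is tested by minimizing the submodular function $b(Z)-|Z|$ over
the subsets of $X$ containing each given element. The matroid intersection
algorithm now applies.
\end{proof}

\subsection{Two special cases}
For triangulations, traps reduce to separating triangles.

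\begin{corollary}\label{cor:triangulation}
A plane triangulation with at least four vertices has a good realization with
peak at the inner vertex $v_0$ if and only if $v_0$ lies strictly inside every
separating triangle. Thus it has a good realization if and only if its
separating triangles are pairwise nested.
\end{corollary}

\begin{proof}
Here $c=0$, so~\eqref{eq:sugihara} holds. The vertices inside a separating
triangle form a trap. Conversely, suppose a trap misses~$v_0$. At least four
vertices lie outside it, and by (T2) each of its connected components has at
most three neighbors. These neighbors form a vertex cut, hence a separating
triangle. The component contains no outer vertex, so it is the inside of that
triangle. Finally, the interiors of two separating triangles are either nested
or disjoint.
\end{proof}

In particular, every $4$-connected triangulation forms a non-crossing reciprocal
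pair with its cubic dual.

Our second case concerns the purely combinatorial content of the face and vertex
conditions of~\cite[Theorems~3 and~4]{orsssw}. There, an angle is called
\emph{vertex-proper} if it is reflex and the stress changes sign at it, or if it
is not reflex and the sign does not change. Define a \emph{formal solution} for
$(G,v_0)$ to be a marking of some angles as big and some as vertex-proper (an
angle may be both), such that:
\begin{itemize}
\item all angles of $f_0$ are big and none is vertex-proper;
\item all angles at $v_0$ are vertex-proper and none is big;
\item each inner face has $j\le1$ vertex-proper angles and $|f|-4+j$ big ones;
\item each vertex $v\ne v_0$ has $j\le1$ big angles and $\deg v-4+j$
vertex-proper ones.
\end{itemize}
The cited theorems say that every good lifting with peak $v_0$ gives a formal
solution, with the reflex angles as the big ones. For a given framework these
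conditions are not sufficient~\cite[Section~2.3]{orsssw}. They do characterize
the graph, however, if it is $3$-connected and \emph{$2$-rigid}, that is,
generically rigid after the deletion of any edge.

\begin{corollary}\label{cor:formal}
A $3$-connected, $2$-rigid plane graph has a good realization with peak $v_0$ if
and only if $(G,v_0)$ has a formal solution. The realization can then be chosen
generic, though it need not induce the given marking.
\end{corollary}

\begin{proof}
Assume there is a formal solution, so that $v_0$ is an inner vertex. We verify
part~(4) of Theorem~\ref{thm:main}.

\emph{Sugihara's condition.}
In a generic realization, the functions on $V$ that are affine on every face are
the sums of a lifting and an affine function. By rigidity and Euler's formula,
they form a space of dimension $|E|-2|V|+6=|V|-\sum_f c(f)$. So the planarity
equations are independent, and those of a set $\Phi$ of faces have a solution
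space of dimension $\delta(\Phi)$ on~$V(\Phi)$.

Suppose $|\Phi|\ge2$ and $\delta(\Phi)\le3$. Then the faces of $\Phi$ are
coplanar in every lifting. By $2$-rigidity every edge is stressed by some
lifting, so no two of these faces share an edge. By $3$-connectivity, no two
share more than one vertex. Consider the incidence graph between $\Phi$ and the
$n'$ vertices lying on at least two of its faces. It is planar and bipartite,
has no $4$-cycle, and has $e'\ge2n'$ edges. Moreover,
$\delta(\Phi)=3|\Phi|-(e'-n')$. If it is a forest, then $e'-n'\le|\Phi|-1$.
Otherwise Euler's formula gives $e'-n'\le2e'-3n'\le3|\Phi|-6$. In both cases
$\delta(\Phi)\ge5$, a contradiction.

\emph{The shape of a trap.}
Suppose a trap $Y$ misses $v_0$, and let $Z$ be one of its parts. Then
$|\partial Z|\ge3$. If $\partial Z$ were contained in a face $f$, that face
would miss $Y$ by (T1). Deleting the vertices of a face leaves $G$
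connected~\cite{tutte}, so $f=V\setminus Z\supseteq f_0\cup\{v_0\}$, which is
impossible. Hence $|\partial Z|=3$, and (T3) says that $\ell<k$. Each component
of $G-\partial Z$ is adjacent to all of $\partial Z$, so by planarity there are
at most two. They are $Z$ and the non-empty set $V\setminus N[Z]$.

Consider the edges leaving $Z$ in their cyclic order around~$Z$. Those going to
any one neighbor are consecutive. Otherwise a cycle through $Z$ and this
neighbor would have vertices of $\partial Z$ on both sides, although these are
connected through $V\setminus N[Z]$. So exactly three pairs of consecutive
leaving edges have distinct ends in $\partial Z$, one for each pair of
neighbors.

Let $e_Y$ be the number of edges within $Y$, and $D$ the number of edges
leaving~$Y$. Let $F_j$ be the number of faces in $F(Y)$ with exactly $j$
vertices outside~$Y$. The preceding paragraph, and Euler's formula for each
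part, give
\[
 F_0=e_Y-|Y|+k,\qquad F_1=D-3k,\qquad F_2=3k-\ell .
\]

\emph{Counting angles.}
Let $\alpha$ and $\alpha'$ count the big and the vertex-proper angles at
vertices of~$Y$. Let $\beta$ and $\beta'$ count those in faces of $F(Y)$. Then
$\alpha\le\beta$. Each face has at most one vertex-proper angle, so
$\beta'\le\alpha'+F_1+F_2$. Therefore
\begin{align*}
 0&\le(\alpha'-\alpha)+(\beta-\beta')+F_1+F_2\\
  &=\sum_{v\in Y}(\deg v-4)+\sum_{f\in F(Y)}(|f|-4)+F_1+F_2\\
  &=4(e_Y-|Y|-F_0)+2D-2F_1-F_2=\ell-k .
\end{align*}
This contradicts $\ell<k$.
\end{proof}

\section{Open Problems}\label{sec:open}

\subsection{Pairs in special position}
By Theorem~\ref{thm:main} and reciprocity, the existence of a good realization,
generic or not, is decided whenever $G$ or its dual satisfies Sugihara's
condition. If both fail it, both frameworks of a non-crossing reciprocal pair
must be in special position. For such graphs we have proved only the necessary
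condition of Lemma~\ref{lem:necessary}.

\begin{open}
Does every $3$-connected plane graph with a formal solution have a good
realization, if non-generic positions are allowed?
\end{open}

\subsection{Choosing the embedding}
An abstract planar graph has a good generic realization exactly when one of its
embeddings satisfies Theorem~\ref{thm:main} for some~$v_0$. For a $3$-connected
graph it is enough to try all outer faces and all peaks. In the presence of
$2$-vertex cuts there can be exponentially many embeddings, and our algorithm
treats them one at a time.

\begin{open}
Can a suitable embedding of a $2$-connected planar graph be found in polynomial
time?
\end{open}

\end{document}
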